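\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CBbb}{\mathbb C}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\malg}{m^{\mathrm{alg}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\numberwithin{equation}{section}

\begin{document}
\title[Bubbling Rigidity as an Euler Characteristic]{Bubbling Rigidity for Rank-Two Bundles on Threefolds as an Euler Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

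\begin{abstract}
We give a short proof of the bubbling rigidity theorem of X.~Chen: if
rank-two bundles on a threefold specialize to a torsion-free sheaf with an
isolated singular point, then the Ext-length of the limit is positive and
equals twice the colength of the limit in its reflexive hull. The identity
says that one complex on the central fiber, a variant of a complex of
Perrin, has Euler characteristic zero. Positivity holds because this complex
would otherwise split. The proof does not use reflexivity of the total family
and computes none of its Ext sheaves. The same argument gives a formula in
every rank.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

We consider a one-parameter family $\Ecal$ of rank-two bundles on a ball
$B\subset\CBbb^3$, specializing to a torsion-free sheaf $\Ccal$ which fails to
be locally free at exactly one point. Two lengths measure this failure: the
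colength $\malg$ of $\Ccal$ in its reflexive hull, and the length $\malg_0$ of
$\Ecal xt^1(\Ccal,\Ocal_B)$. In work on point singularities of
Hermitian--Yang--Mills connections, Chen \cite[Theorem~2.3]{Chen26a} proved
that
$$
\malg_0=2\malg>0 .
$$
Our purpose is to give a simpler proof of this theorem under the same
hypotheses.

The proofs in \cite[Section~2]{Chen26a} and \cite[Section~2]{Chen26b}, like
the earlier argument of Perrin \cite{Perrin} for reduced limits, rest on an
analysis of the total family. They show that $\Ecal$ is reflexive, and then
express the invariants of $\Ccal$ through the kernels and cokernels of the
parameter $t$ on the two sheaves $\Ecal xt^i(\Ecal,\Ocal)$, $i=1,2$. This
analysis can be omitted, for the following reasons.

\begin{itemize}
\item The wedge product maps $\Ecal$ to $\Ecal^*$. Following this map by the
dual of any finite free resolution gives a complex which is exact away from
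the singular point.

\item The restriction of this complex to $t=0$ has Euler characteristic zero.
To see this, one does not need to know the cohomology of the unrestricted
complex.

\item The restricted complex has cohomology of lengths $\malg$, $\malg_0$,
$\malg$ in three consecutive degrees. It is not exact, since otherwise it would
split and $\Ccal$ would be free.
\end{itemize}

The paper is organized as follows. Section~\ref{sec:rigidity} states the
theorem, explains in Remark~\ref{rmk:earlier} which ideas come from earlier
work, and gives the proof. Section~\ref{sec:higher}, which is not needed for
the theorem, applies the same argument in arbitrary rank. There $\malg_0$ is
the sum of the bubbling multiplicities of $\Ecal$ and of $\Ecal^*$.

\subsection*{Notations and conventions}
As in \cite{Chen26a}, $B$ is the unit ball with center $o$, $\Delta$ is the unit
disk with coordinate $t$, and $X=B\times\Delta$ has structure sheaf $\Ocal$.
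For a coherent sheaf $\Ecal$ on $X$, we write $\Ecal_t$ for its restriction to
$B\times\{t\}$, and $\Ccal$ for its restriction to $B=B\times\{0\}$. Length is
denoted by $l$.

The proof takes place in the stalks at the origin $(o,0)$. We put
$$
R=\Ocal_{X,(o,0)},\qquad S=R/tR=\Ocal_{B,o},\qquad
E=\Ecal_{(o,0)},\qquad C=E/tE=\Ccal_o .
$$
All modules are finitely generated, hence are germs of coherent sheaves. A
property holds \emph{off the origin} if it holds for these sheaves on a
punctured neighborhood of the origin. By the Nullstellensatz, a module vanishes
off the origin exactly when it has finite length. Duals of $R$-modules are
taken over $R$, and duals of $S$-modules over $S$.

We use two textbook facts about a regular local ring of dimension $d$. They are
applied to $R$ ($d=4$) and to $S$ ($d=3$).
\begin{enumerate}
\item[(A)] Every module has a free resolution of length at most $d$
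\cite[Section~2.2]{BrunsHerzog}.
\item[(B)] The dual of any module is reflexive, and a reflexive module of rank
one is free \cite[Corollary~1.2, Proposition~1.9]{Hartshorne}.
\end{enumerate}

\section{Rigid bubbling: the identity as an Euler characteristic}
\label{sec:rigidity}

\subsection{Main results}

\begin{defi}
A coherent sheaf $\Ecal$ on $X$ is a \emph{point degeneration of rank $r$} if
\begin{enumerate}
\item for each $t\neq0$, the sheaf $\Ecal_t$ is locally free of rank $r$;
\item $\Ccal$ is torsion-free of rank $r$, and the set where it is not locally
free is exactly $\{o\}$.
\end{enumerate}
Its two multiplicities are
$$
\malg=l(C^{**}/C),\qquad \malg_0=l\bigl(\Ext^1_S(C,S)\bigr).
$$
\end{defi}

Flatness is not assumed. For $r=2$ these are the families and the invariants of
\cite[Section~2.1]{Chen26a}, since the sheaves $\Ccal^{**}/\Ccal$ and
$\Ecal xt^1(\Ccal,\Ocal_B)$ are supported at $o$.

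\begin{thm}[Bubbling rigidity, Chen]\label{thm:rigidity}
Every point degeneration of rank two satisfies
$$
\malg_0=2\malg>0 .
$$
Consequently $\malg_0$ is even, $\Ccal$ is not reflexive, and $\Ccal^{**}$ is
not locally free at $o$.
\end{thm}

\begin{rmk}\label{rmk:earlier}
\leavevmode
\begin{itemize}
\item The closest earlier work is that of Perrin. For a flat family on a
projective threefold, he joins a resolution of $\Ecal$ to its dual and
identifies the cohomology of the resulting six-term complex on the central
fiber \cite[Notations~1.8]{Perrin}. The complex \eqref{eq:K} below is
essentially his, with the left half replaced by $\Ecal$ itself. Using
reflexivity of $\Ecal$, a bound on its homological dimension and a spectral
sequence, he relates this cohomology to the sheaves $\Ecal xt^i(\Ecal,\Ocal)$
\cite[Proposition~1.7, Lemme~2.1]{Perrin}. When $t$ annihilates these sheaves,
he obtains an exact sequence which implies the identity
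\cite[Th\'eor\`eme~2.4]{Perrin}. His Lemme~2.1 does not need that assumption,
and the general identity could be extracted from it by a further length count.
He also remarks that the singular locus of $\Ccal^{**}$ is the support of
$\Ccal^{**}/\Ccal$, with or without the assumption. Our simplification is to
take the Euler characteristic at once, which removes the need for both
Proposition~1.7 and Lemme~2.1.

\item From the proof in \cite{Chen26a} we keep flatness, the restriction of a
resolution, and the computation of $\Ecal xt^2(\Ccal,\Ocal_B)$; all are proved
below. Four steps of that proof disappear: reflexivity of $\Ecal$ (Lemma~2.5
there), the formula for $\malg$ in terms of $\Ecal xt^1(\Ecal,\Ocal)$
(Lemma~2.6), the restriction result for reflexive sheaves on which that formula
depends, and the nonvanishing of $\Ecal xt^1(\Ecal,\Ocal)$ (Proposition~2.7).

\item In \cite[Theorem~2.3]{Chen26b}, Chen proves that $\malg_0-2\malg$, viewed
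as a local third Chern class, is conserved in more general families. The proof
is a relative version of the one in \cite{Chen26a}. He then identifies this
number with the topological $K$-theory charge of a self-dual complex, and
interprets his theorem as conservation of that charge
\cite[Remark~2.4(5), Section~4]{Chen26b}. Equation \eqref{eq:chi} below is an
elementary algebraic form of this conservation principle. Here it is proved
directly, by the standard cancellation of lengths in a long exact sequence, and
the theorem is deduced from it.
\end{itemize}
\end{rmk}

\subsection{Two elementary lemmas}

The first lemma contains the only use of the rank.

\begin{lem}\label{lem:family}
Let $\Ecal$ be a point degeneration. Then $E$ is locally free off the origin,
and $t$ is injective on $E$. If the rank is two, there is a map
$\phi:E\to E^*$ which is an isomorphism off the origin.
\end{lem}

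\begin{proof}
The fiber dimension of $\Ecal$ is constant on the manifold
$X\setminus\{(o,0)\}$, so $\Ecal$ is locally free there. Hence the submodule
$T\subset E$ of elements killed by a power of $t$ has finite length, and it
maps to zero in the torsion-free module $C$. Each $e\in T$ is therefore of the
form $te'$, and necessarily $e'\in T$. Thus $T=tT$, and $T=0$ by Nakayama's
lemma.

In rank two, $(\Lambda^2E)^*$ is free of rank one by (B). A generator $\omega$
trivializes $\det\Ecal$ off the origin, so we may take
$\phi(e)=\omega(e\wedge\,\cdot\,)$.
\end{proof}

The second lemma is standard and concerns only the threefold.

\begin{lem}\label{lem:fiber}
Let $F$ be the dual of an $S$-module, and let $M\subset F$ be a submodule such
that $Q=F/M$ has finite length. Then the inclusion $M\subset F$ is isomorphic
to $M\subset M^{**}$, and
\begin{gather*}
\Ext^1_S(M,S)\cong\Ext^1_S(F,S),\qquad
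l\bigl(\Ext^2_S(M,S)\bigr)=l(Q),\\
\Ext^i_S(M,S)=0\quad\text{for } i\geq3 .
\end{gather*}
\end{lem}

\begin{proof}
The module $\Ext^i_S(Q,S)$ vanishes for $i\neq3$ and has length $l(Q)$ for
$i=3$. For $Q=\CBbb$ this is read off from the Koszul complex, and the general
case follows by induction on $l(Q)$. Dualizing a presentation exhibits $F$ as
the kernel of a map of free modules, so $\Ext^i_S(F,S)=0$ for $i\geq2$ by (A).

Applying $\Hom_S(-,S)$ to $0\to M\to F\to Q\to0$ now gives the three displayed
statements, the second through $\Ext^2_S(M,S)\cong\Ext^3_S(Q,S)$. It also shows
that $F^*\to M^*$ is an isomorphism. Hence so is $M^{**}\to F^{**}$, and
$F^{**}=F$ by (B).
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigidity}}

Choose a finite free resolution $0\to P_n\to\dots\to P_0\to E\to0$. Composing
$\phi$ with the inclusion $E^*\subset P_0^*$ gives a complex
\begin{equation}\label{eq:K}
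K:\qquad 0\to E\to P_0^*\to P_1^*\to\dots\to P_n^*\to0,
\end{equation}
with $E$ in degree $-1$ and $P_i^*$ in degree $i$. Off the origin, $E$ is
locally free and $\phi$ is an isomorphism, so $K$ is exact there. Thus every
$H^i(K)$ has finite length.

Put $\overline K=K/tK$. Since $t$ is injective on each term of $K$, there is a
long exact sequence
$$
\dots\to H^i(K)\xrightarrow{\ t\ }H^i(K)\to H^i(\overline K)\to
H^{i+1}(K)\xrightarrow{\ t\ }\cdots .
$$
In the alternating sum of its lengths, the two adjacent copies of each $H^i(K)$
cancel. Therefore
\begin{equation}\label{eq:chi}
\sum_i(-1)^i\,l\bigl(H^i(\overline K)\bigr)=0 .
\end{equation}

We now read off the terms of this sum. Injectivity of $t$ on $E$ gives
$\Tor_i^R(E,S)=0$ for $i>0$, so the modules $\overline P_i=P_i/tP_i$ form a free
resolution of $C$. The complex $\overline K$ is
$$
0\to C\to\overline P_0^{\,*}\to\overline P_1^{\,*}\to\dots\to
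\overline P_n^{\,*}\to0 ,
$$
and its first map factors through the map $\overline\phi:C\to C^*$ induced by
$\phi$. Hence
$$
H^{-1}(\overline K)=\Ker\overline\phi,\qquad
H^0(\overline K)=\Coker\overline\phi,\qquad
H^i(\overline K)=\Ext^i_S(C,S)\quad(i\geq1).
$$
The map $\overline\phi$ is an isomorphism off the origin, and $C$ is
torsion-free. So $\overline\phi$ embeds $C$ in $C^*$ with finite colength. By
Lemma~\ref{lem:fiber} for this embedding, $H^0(\overline K)$ and
$H^2(\overline K)$ both have length $\malg$, and $H^i(\overline K)=0$ for
$i\geq3$. Equation \eqref{eq:chi} therefore reads
$$
\malg-\malg_0+\malg=0 .
$$

If $\malg=0$, then $\overline K$ is exact. All its terms to the right of $C$
are free, so it splits, starting from the right end. Then $C$ is a direct
summand of $\overline P_0^{\,*}$ and hence free, contrary to hypothesis. Thus
$\malg>0$, and $\Ccal$ is not reflexive. Finally, Lemma~\ref{lem:fiber} gives
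$\Ext^1_S(C^{**},S)\cong\Ext^1_S(C,S)\neq0$, so $C^{**}$ is not free. \qed

\section{Higher rank: bubbling of a family and of its dual}\label{sec:higher}

\subsection{Main results}

The identity $\malg_0=2\malg$ fails in rank three \cite[Example~2.18]{Chen26a}.
The proof above shows what replaces it: in general, one of the two copies of
$\malg$ belongs to the dual family.

\begin{prop}\label{prop:higher}
Let $\Ecal$ be a point degeneration of any rank. Then $C'=E^*/tE^*$ is
torsion-free, and with $\malg(\Ecal^*):=l\bigl((C')^{**}/C'\bigr)$ one has
$$
\malg_0(\Ecal)=\malg(\Ecal)+\malg(\Ecal^*)>0 .
$$
In particular, at least one of $\Ecal$ and $\Ecal^*$ bubbles.
\end{prop}

\begin{exam}
Let $\Ecal$ be the cokernel of $(z_1,z_2,z_3,t)^T:\Ocal\to\Ocal^{\oplus4}$. It is
shown in \cite[Example~2.18]{Chen26a} that $\malg(\Ecal)=0$ and
$\malg(\Ecal^*)=1$. Here $\Ext^1_S(C,S)\cong S/(z_1,z_2,z_3)$ has length one, as
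the proposition predicts.
\end{exam}

\subsection{Proof of Proposition \ref{prop:higher}}

In \eqref{eq:K}, replace $E$ by $E^*$ and $\phi$ by the identity. The new
complex $K$ is again exact off the origin, and $t$ is injective on its terms,
so \eqref{eq:chi} holds. By Lemma~\ref{lem:family}, the modules
$\overline P_i$ still resolve $C$.

Applying $\Hom_R(E,-)$ to $0\to R\xrightarrow{t}R\to S\to0$ embeds $C'$ in
$\Hom_R(E,S)=C^*$, and this embedding is an isomorphism off the origin. Thus
$C'$ is torsion-free and $H^{-1}(\overline K)=0$. By Lemma~\ref{lem:fiber} for
$C'\subset C^*$, the module $H^0(\overline K)=C^*/C'$ has length
$\malg(\Ecal^*)$. By the same lemma for $C\subset C^{**}$, the module
$H^2(\overline K)$ has length $\malg(\Ecal)$, and the higher cohomology
vanishes. The identity is now \eqref{eq:chi}.

If $\malg_0(\Ecal)=0$, then $\malg(\Ecal)=\malg(\Ecal^*)=0$. So $\overline K$ is
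exact and splits, and $C'=C^*$ is free. Then $C=C^{**}$ is free as well, a
contradiction. \qed

\begin{thebibliography}{9}

\bibitem{BrunsHerzog}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge
Studies in Advanced Mathematics, vol.~39, Cambridge University Press, 1998.

\bibitem{Chen26a}
X.~Chen, \emph{Point singularities and bubbling in degenerations of rank-two
bundles on threefolds}, arXiv:2606.25110 (2026).

\bibitem{Chen26b}
X.~Chen, \emph{Point singularities and local third Chern classes for rank-two
torsion-free sheaves on threefolds}, arXiv:2607.01402 (2026).

\bibitem{Hartshorne}
R.~Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann. \textbf{254} (1980),
121--176.

\bibitem{Perrin}
N.~Perrin, \emph{D\'eformations de fibr\'es vectoriels sur les vari\'et\'es de
dimension 3}, arXiv:math/0112199 (2001).

\end{thebibliography}
\end{document}
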